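# The Exact Value of the Ultrapower of $\omega_1$ by the Strong Partition Measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assume ZF + AD. We determine the order type $\theta$ of the ultrapower of $\omega_1$ by the strong partition measure. It is the least limit of uniform indiscernibles that is admissible relative to the class of uniform indiscernibles and every real. We also locate $\theta$ by a recursion of Bachmann type, and we show that its cofinality is $\omega_2$. The computation yields a canonical Ramsey theorem for sequences of length $\omega_1$: on a club, every equivalence relation with at most $\omega_1$ classes is equality of finitely many explicitly described points in the closure of the sequence.

## 1. Overview

Under the axiom of determinacy, each exponent $\varepsilon\le\omega_1$ gives a partition measure $\mu_\varepsilon$ on increasing $\varepsilon$-sequences of countable ordinals. For $\varepsilon=n$ finite, the ultrapower of $\omega_1$ by this measure is $\omega_{n+1}$. That computation, from work of Solovay, Martin and Kunen, underlies the theory of the projective ordinals [7, 9]. We solve the corresponding problem for the largest exponent, that is, for the strong partition measure $\mu=\mu_{\omega_1}$.

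Let $\theta$ be the ultrapower of $\omega_1$ by $\mu$, and let $U$ be the class of uniform indiscernibles. Theorem 4.3 shows that the closure of the generic sequence is exactly $U\cap\theta$. Theorem 4.5 then gives
$$\theta=\text{the least limit point $\beta$ of $U$ such that $(L_\beta[x,U],\in,U\cap\beta)$ is admissible for every real $x$.}$$
Theorem 4.10 gives a purely ordinal-theoretic description. We assign to each uniform indiscernible a degree, which is its Cantor–Bendixson rank continued past the fixed points. Then $\theta$ is the first uniform indiscernible whose degree is the next uniform indiscernible, and $\operatorname{cf}(\theta)=\omega_2$. In Theorem 5.2 we deduce an analogue for $\omega_1$ of the canonical Ramsey theorems of Erdős–Rado [6] and Pudlák–Rödl [12].

The closest earlier work is by Chan, Jackson and Trang. Chan and Jackson [3] proved that every function $\Phi$ from $\omega_1$-sequences into $\omega_1$ is continuous almost everywhere. Chan, Jackson and Trang [4, 5] proved finite dependence theorems for countable exponents. For the exponent $\omega_1$, they showed in [5] that $\Phi(f)$ is determined almost everywhere by the whole set of closure points of $f$ together with finitely many suprema of initial segments. Theorem 5.2 removes the set of closure points, turns the implication into an equivalence, and describes the points that can occur.

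A question that we recall as Goldberg's asks whether $\theta<\omega_{\omega+1}$. This bound follows from our results, but we claim no priority for it. Our concern is the ordinal $\theta$ itself, of which we know no earlier description.

## 2. Introduction and Background

We work in ZF + AD and write $\Omega$ for $\omega_1$. We use freely that countable choice holds for sets of reals, that $\omega_1$ and $\omega_2$ are regular, and that $\Omega$ is inaccessible in every inner model of ZFC. A *club* is a closed unbounded subset of $\Omega$. The set of reals coding well-orders is $\mathrm{WO}$, and $|e|$ is the order type coded by $e$. For a sequence $f$, $\sup f$ is the supremum of its range, with $\sup\emptyset=0$.

**Definition 2.1.** Let $\varepsilon\le\Omega$. A function $f:\varepsilon\to\Omega$ has the *correct type* if

1. $f(\alpha)>\sup(f\restriction\alpha)$ for all $\alpha<\varepsilon$, and
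2. there is $q:\omega\cdot\varepsilon\to\Omega$ such that each sequence $\langle q(\omega\alpha+n):n<\omega\rangle$ is strictly increasing with supremum $f(\alpha)$.

The set of such functions with values in $X$ is $[X]^\varepsilon_*$, and $[X]^{<\Omega}_*$ is the union of these sets over $\varepsilon<\Omega$. Put $\mathcal X=[\Omega]^\Omega_*$ and $\mathcal S=[\Omega]^{<\Omega}_*$.

For $f\in\mathcal X$, the tail $f/\beta\in\mathcal X$ is the function $\alpha\mapsto f(\beta+\alpha)$. The closure of the range of $f$ is the club
$$\bar f=\{\sup(f\restriction\beta):0<\beta<\Omega\},$$
and $f$ enumerates the isolated points of $\bar f$. A sequence has the correct type if each $f(\alpha)$ is specified as the $\omega$-th element of a given club above a given ordinal $\ge\sup(f\restriction\alpha)$.

**Theorem 2.2** (Martin; see [2, 7]). *The subsets of $\mathcal X$ that contain $[C]^\Omega_*$ for some club $C$ form a countably complete ultrafilter $\mu$.*

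"Almost every" (a.e.) always refers to $\mu$. We also need the coding system behind Martin's proof.

**Theorem 2.3** (Martin; see [2, Sections 3 and 4]). *There are Borel sets of reals $G_{\xi,\gamma}$, for $\xi,\gamma<\Omega$, with the following properties.*

1. *For fixed $\xi$, the sets $G_{\xi,\gamma}$ are pairwise disjoint.*
2. *For every $q:\Omega\to\Omega$, the set $\bigcap_\xi G_{\xi,q(\xi)}$ is nonempty.*
3. *Every $\boldsymbol\Sigma^1_1$ subset of $G_\xi=\bigcup_\gamma G_{\xi,\gamma}$ is contained in $\bigcup_{\gamma<\delta}G_{\xi,\gamma}$ for some $\delta<\Omega$.*

Call a relation $R$ between members of $\mathcal S$ and clubs *total and downward closed* if every $s\in\mathcal S$ is related to some club, and $R(s,D)$ implies $R(s,D')$ for all clubs $D'\subseteq D$.

**Theorem 2.4** (Chan–Jackson [3]). *If $R$ is total and downward closed, then there are a club $C$ and a function $\Lambda$ such that $R(s,\Lambda(s))$ holds for all $s\in[C]^{<\Omega}_*$.*

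Every real $x$ has a sharp. Let $I_x$ be the class of Silver indiscernibles for $L[x]$, and put $\kappa_x(\beta)=(\beta^+)^{L[x]}$. The *uniform indiscernibles* are the members of the closed class $U=\bigcap_xI_x$, enumerated as $u_1<u_2<\cdots$. For $\beta\in U$, the next member of $U$ is $\beta^*$. A *term* $t^{L[x]}$ is an ordinal-valued function definable in $L[x]$ from $x$. The following facts are classical; see [8, 9].

**Fact 2.5** (Solovay, Martin). Every subset of $\Omega$ belongs to some $L[x]$, and every club contains some $I_x\cap\Omega$. For each $B\subseteq\Omega$, the set $\{e\in\mathrm{WO}:|e|\in B\}$ is $\boldsymbol\Pi^1_1$. Moreover $u_1=\omega_1$, $u_2=\omega_2$ and $u_\omega=\omega_\omega$.

**Fact 2.6** (Silver, Solovay).

1. If $\beta\in I_x$, then $L_\beta[x]\prec L[x]$. If $x\in L[y]$, then $I_y\subseteq I_x$. Increasing tuples from $I_x$ of the same length have the same type in $L[x]$ over $x$ and the ordinals below both tuples.
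2. A single formula defines $I_x$ from $x^\#$ in every transitive model of ZFC containing $x^\#$. If $\beta<\beta'$ are consecutive in $I_x$, then $\kappa_x(\beta)<\beta'<\kappa_{x^\#}(\beta)$.
3. Every ordinal $\delta$ equals $t^{L[x]}(\vec v)$ for some $x$, some $t$ and some increasing tuple $\vec v$ from $U\cap(\delta+1)$. Every value $t^{L[x]}(\vec v)$ is less than the first member of $I_x$ above $\vec v$.

It follows that $\beta^*=\sup_x\kappa_x(\beta)$ for $\beta\in U$. Write $x\preceq y$ if $\kappa_x(\Omega)\le\kappa_y(\Omega)$. By indiscernibility, this is equivalent to $\kappa_x(\beta)\le\kappa_y(\beta)$ for some, or for all, $\beta\in I_{x\oplus y}$. Every countable set of reals has a $\preceq$-upper bound.

Section 3 shows that functions on $\mathcal X$ are locally definable from a real. Section 4 computes $\theta$, and Section 5 derives the canonization theorem.

## 3. Local definability

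We first put Theorem 2.4 in a stronger form. This strengthening appears in [5]; we include the short proof.

**Lemma 3.1.** *If $R$ is total and downward closed, then there is a club $C$ such that $R(s,C\setminus(\sup s+1))$ holds for all $s\in[C]^{<\Omega}_*$.*

*Proof.* Let $C_0$ and $\Lambda$ come from Theorem 2.4. Let $A$ be the set of $f\in[C_0]^\Omega_*$ such that $f(\alpha)\in\Lambda(f\restriction\beta)$ whenever $\beta\le\alpha$. Given a club $D$, define $f(\alpha)$ recursively as the $\omega$-th element above $\sup(f\restriction\alpha)$ of
$$D\cap C_0\cap\bigcap_{\beta\le\alpha}\Lambda(f\restriction\beta).$$
Then $f\in A\cap[D]^\Omega_*$. Hence $A\in\mu$.

Choose a club $C_1\subseteq C_0$ with $[C_1]^\Omega_*\subseteq A$, and let $C$ be its set of limit points. If $s\in[C]^{<\Omega}_*$ and $\gamma\in C$ is above $\sup s$, then $s^\frown\gamma$ extends to a member of $[C_1]^\Omega_*$. So $\gamma\in\Lambda(s)$. Thus $C\setminus(\sup s+1)\subseteq\Lambda(s)$. ∎

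**Corollary 3.2.**

1. *If $A_s\in\mu$ for each $s\in\mathcal S$, then almost every $f$ satisfies $f/\beta\in A_{f\restriction\beta}$ for all $\beta<\Omega$.*
2. *If $Z_s$ is a nonempty $\preceq$-upward closed set of reals for each $s\in\mathcal S$, then there is a club $C$ such that one real belongs to $Z_s$ for all $s\in[C]^{<\Omega}_*$.*
3. *Let $x$ be a real. For almost every $f$ and all $\beta<\Omega$, $L_{f(\beta)}[x,f\restriction\beta]$ is a model of ZFC containing $x$ and $f\restriction\beta$.*

*Proof.* For (1), let $R(s,D)$ say that $[D]^\Omega_*\subseteq A_s$. For (3), let $R(s,D)$ say that $L_\rho[x,s]$ is a model of ZFC containing $x$ and $s$ for every $\rho\in D$. In both cases apply Lemma 3.1.

For (2), let $R(s,D)$ say that $D\subseteq I_x$ for some $x\in Z_s$. Take $C$ from Lemma 3.1, and take $y$ with $I_y\cap\Omega\subseteq C$. Given $s\in[C]^{<\Omega}_*$, choose $x\in Z_s$ with $C\setminus(\sup s+1)\subseteq I_x$. Let $\alpha\in I_{x\oplus y^\#}$ be countable and above $\sup s$, and let $\alpha'$ be the next member of $I_y$. Then $\alpha'\in I_x$, so $\kappa_x(\alpha)<\alpha'<\kappa_{y^\#}(\alpha)$. Hence $x\preceq y^\#$, and $y^\#\in Z_s$. ∎

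The next theorem is a local form of the continuity results of [3]. Its proof combines Martin's game with generic codes, following ideas of Kechris–Woodin [11] and Chan–Jackson [3].

**Theorem 3.3.** *There is a formula $\varphi$ with the following property. For every $\Phi:\mathcal X\to\mathcal P(\Omega)$ there is a real $\sigma$ such that, for almost every $f$, all $\beta<\Omega$, all $\eta\le\sup(f\restriction\beta)$, and all countable transitive models $M$ of ZFC containing $\sigma$ and $f\restriction\beta$,*
$$\eta\in\Phi(f)\iff M\models\varphi(\sigma,f\restriction\beta,\eta).$$

*Proof.* By countable completeness, for each $s\in\mathcal S$ the function $g\mapsto\Phi(s^\frown g)\cap(\sup s+1)$ has a constant value $b(s)$ almost everywhere. Put $b(s)=\emptyset$ for sequences outside $\mathcal S$. By Corollary 3.2(1), there is a club $C_0$ such that
$$\Phi(f)\cap(\sup(f\restriction\beta)+1)=b(f\restriction\beta)\qquad\text{for all }f\in[C_0]^\Omega_*,\ \beta<\Omega.\tag{3.1}$$
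Fix a $\Pi^1_1$ set $P$ whose sections $P_z$ are all the $\boldsymbol\Pi^1_1$ sets of reals.

We define a game on $\omega$. Player I plays a real $a$, which codes a binary relation $w$ on a subset of $\omega$ and reals $a_n$ for $n<\omega$. Say that $n$ has *rank* $\xi$ if $w$ is a linear order in which the predecessors of $n$ are well-ordered in type $\xi$. If $n$ has rank $\xi$ and $a_n\in\mathrm{WO}$, put $p_a(\xi)=|a_n|$. For fixed $\xi$ and $\gamma$, the condition $p_a(\xi)=\gamma$ is Borel in $a$. Let $\ell(a)$ be the least $\xi$ at which $p_a$ is undefined. Call $a$ *complete of length $\lambda$* if $w$ is a well-order of type $\ell(a)=\omega\lambda$.

Player II plays a pair of reals $(y,z)$. Put $q_y(\xi)=\gamma$ if $y\in G_{\xi,\gamma}$. Let $m(y)$ be the least $\xi$ at which $q_y$ is undefined, or $\Omega$ if there is none. The winner is decided as follows.

- If $m(y)<\ell(a)$, then I wins.
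- If $m(y)\ge\ell(a)$ and $a$ is not complete, then II wins.
- Otherwise $a$ is complete of some length $\lambda$. Define the *outcome* $s$ by
$$s(\alpha)=\sup_n\max\{p_a(\omega\alpha+n),\,q_y(\omega\alpha+n)\}\qquad(\alpha<\lambda).$$
Then II wins if and only if $e\in P_z\Leftrightarrow|e|\in b(s)$ for all $e\in\mathrm{WO}$ with $|e|\le\sup s$.

**Claim.** Player I has no winning strategy.

*Proof of Claim.* Suppose that I has one. For $\xi,\gamma<\Omega$, consider the Borel set of plays $(y,z)$ such that $q_y(\xi')$ is defined and less than $\gamma$ for all $\xi'<\xi$. Each response $a$ to such a play either has $\ell(a)>\xi$ or is complete. In both cases, if some $n$ has rank $\xi$, then $a_n\in\mathrm{WO}$. These reals $a_n$ form a $\boldsymbol\Sigma^1_1$ subset of $\mathrm{WO}$. So the values $p_a(\xi)$ are less than some least bound $B(\xi,\gamma)<\Omega$.

Choose $f\in[C_0]^\Omega_*$ whose values exceed $\omega$ and are closed under $B$, addition and multiplication. Let $q$ witness that $f$ has the correct type. Let II play $y$ with $q_y=q$, and $z$ with $P_z=\{e\in\mathrm{WO}:|e|\in\Phi(f)\}$. Since $m(y)=\Omega$, the response $a$ is complete, say of length $\lambda$.

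Let $\xi=\omega\alpha+n$ with $\alpha<\lambda$. Since $\alpha\le\sup(f\restriction\alpha)<f(\alpha)$, we have $\xi<f(\alpha)$. Also $q\restriction\xi$ is bounded below $f(\alpha)$. Hence $p_a(\xi)<f(\alpha)$. The outcome is therefore $f\restriction\lambda$, and II wins by (3.1). This is a contradiction. ∎

By AD, Player II has a winning strategy $\sigma$. For $\xi,\gamma<\Omega$, consider the Borel set of $a$ such that $p_a(\xi')$ is defined and less than $\gamma$ for all $\xi'\le\xi$. The first coordinates $y$ of the responses form a $\boldsymbol\Sigma^1_1$ subset of $G_\xi$. So the values $q_y(\xi)$ are less than some least bound $B'(\xi,\gamma)<\Omega$. Let $C\subseteq C_0$ be a club whose members exceed $\omega$ and are closed under $B'$, addition and multiplication.

Say that $a$ *presents* $s$ if $a$ is complete with the same length as $s$, and each sequence $\langle p_a(\omega\alpha+n):n<\omega\rangle$ is strictly increasing with supremum $s(\alpha)$. Suppose that $a$ presents $s\in[C]^{<\Omega}_*$, and let $(y,z)$ be the response of $\sigma$. As in the Claim, $q_y(\omega\alpha+n)<s(\alpha)$ for all $\alpha$ and $n$, so the outcome is $s$. Thus
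$$e\in P_z\iff|e|\in b(s)\qquad\text{for all }e\in\mathrm{WO}\text{ with }|e|\le\sup s.\tag{3.2}$$

Let $\varphi(\sigma,s,\eta)$ say that $\mathrm{Col}(\omega,\sup s+\omega)$ forces the following: there are a real $a$ presenting $s$ and a code $e$ for $\eta$ such that $e\in P_z$, where $(y,z)$ is the response of $\sigma$ to $a$.

Let $M$ be countable and transitive as in the statement. Generic filters $H$ over $M$ exist, and every $M[H]$ contains a real presenting $s$ and a code for $\eta$. These properties, and membership in $P$, are absolute between $M[H]$ and $V$. By (3.2), $M\models\varphi(\sigma,s,\eta)$ if and only if $\eta\in b(s)$. Now (3.1) gives the theorem for all $f\in[C]^\Omega_*$. ∎

## 4. The value of the ultrapower

**Lemma 4.1.** *The ultrapower $\Omega^{\mathcal X}/\mu$ is well-ordered.*

*Proof.* Under DC this follows from countable completeness. In general, apply Theorem 3.3 to $f\mapsto\{\Phi(f)\}$. It shows that every $\Phi:\mathcal X\to\Omega$ agrees almost everywhere with a function in $L(\mathbb R)$. All members of $\mathcal X$ and all clubs lie in $L(\mathbb R)$. So the ultrapower is isomorphic to the one computed in $L(\mathbb R)$, and AD + DC holds there by Kechris [10]. ∎

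We identify the ultrapower with its order type $\theta$, and write $[\Phi]$ for the ordinal represented by $\Phi$. Put
$$G=\{[\Phi]:\Phi(f)\in\bar f\text{ a.e.}\}.$$

**Lemma 4.2.** *For every real $x$, Łoś's theorem holds for the ultraproduct of the structures $(L_\Omega[x,\bar f],\in,\bar f)$. This ultraproduct is isomorphic to $(L_\theta[x,G],\in,G)$, and it satisfies ZFC in the language with the predicate.*

*Proof.* Each factor satisfies ZFC in this language, because $\Omega$ is inaccessible in $L[x,\bar f]$. The factors have uniformly definable well-orders, which gives Łoś's theorem. The ordinals of the ultraproduct have type $\theta$, so it is well-founded. It satisfies that every set is constructible from $x$ and the predicate, and this identifies its transitive collapse. ∎

**Theorem 4.3.** $G=U\cap\theta$.

*Proof.* By Lemma 4.2 for $x^\#$ and Fact 2.6(2), $[\Phi]\in I_x$ if and only if $\Phi(f)\in I_x$ almost everywhere. Since $\bar f\subseteq I_x$ almost everywhere, $G\subseteq U$.

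Conversely, suppose that $\Phi(f)\notin\bar f$ almost everywhere. It suffices to find a club that omits $\Phi(f)$ almost everywhere. Let $\delta(f)$ be least with $\Phi(f)<f(\delta(f))$. For $h\in\mathcal X$, put $h_0(\alpha)=h(2\cdot\alpha)$ and $h_1(\alpha)=h(2\cdot\alpha+1)$. Let
$$A=\{h\in\mathcal X:\Phi(h_1)<h_0(\delta(h_1))\}.$$

Given a club $C$, let $C''$ be the set of limit points of its set of limit points. Suppose that $f\in[C'']^\Omega_*$ and $\sup(f\restriction\alpha)\le k(\alpha)<f(\alpha)$ for all $\alpha$. Let $g(\alpha)$ be the $\omega$-th element of $C$ above $k(\alpha)$. Then $g(\alpha)<f(\alpha)$, so there is $h\in[C]^\Omega_*$ with $h_0=g$ and $h_1=f$. Choosing $k(\delta(f))=\Phi(f)$ puts $h$ in $A$. As $C$ was arbitrary, $A\in\mu$.

Now fix $C$ with $[C]^\Omega_*\subseteq A$, and repeat the construction with $k(\alpha)=\sup(f\restriction\alpha)$. Write $\gamma=\sup(f\restriction\delta(f))$. We find that $\Phi(f)$ is at least $\gamma$ and is below the $\omega$-th element of $C$ above $\gamma$. The only possible member of $C''$ in this interval is $\gamma$, and either $\gamma=0$ or $\gamma\in\bar f$. Hence $\Phi(f)\notin C''$ almost everywhere. ∎

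In particular, $\theta$ is a limit point of $U$, and so $\theta\in U$. We next show that the smaller limit points of $U$ are uniformly singular.

**Lemma 4.4.** *Suppose that $[\Phi]$ is a limit point of $U$. Then there is a function $f\mapsto c_f$ such that, for almost every $f$, $c_f$ maps an ordinal $\lambda(f)<\Phi(f)$ cofinally into $\Phi(f)$.*

*Proof.* Take $\sigma$ from Theorem 3.3 for $f\mapsto\{\Phi(f)\}$. For almost every $f$, the ordinal $\gamma=\Phi(f)$ is a limit point of $\bar f$ and a cardinal of $L$. Write $\gamma=\sup(f\restriction\beta)$, where $\beta\le\gamma$ is a limit ordinal. If $\beta<\gamma$, put $c_f=f\restriction\beta$.

Suppose that $\beta=\gamma$, and let $M=L_{f(\gamma)}[\sigma,f\restriction\gamma]$. By Corollary 3.2(3) and Theorem 3.3, $M$ satisfies ZFC and $\varphi(\sigma,f\restriction\gamma,\gamma)$. For infinite $\eta<\gamma$, let $H(\eta)\prec M$ consist of the elements definable from $\sigma$, $f\restriction\gamma$ and ordinals below $\eta$. Gödel coding of formulas and parameters gives a canonical surjection from an ordinal below $\gamma$ onto $H(\eta)$. If some $H(\eta)\cap\gamma$ is cofinal in $\gamma$, the least such $\eta$ provides $c_f$.

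Otherwise put $\eta_0=\omega$ and $\eta_{n+1}=\sup(H(\eta_n)\cap\gamma)+1$, and let $\eta=\sup_n\eta_n$. Suppose that $\eta<\gamma$. Then $H(\eta)\cap\gamma=\eta$ and $\sup(f\restriction\eta)=\eta$. The transitive collapse of $H(\eta)$ is a countable model of ZFC satisfying $\varphi(\sigma,f\restriction\eta,\eta)$. Theorem 3.3 then gives $\Phi(f)=\eta$, which is false. So $\eta=\gamma$, and we put $c_f(n)=\eta_n$. ∎

**Theorem 4.5.** *$\theta$ is the least limit point $\beta$ of $U$ such that $(L_\beta[x,U],\in,U\cap\beta)$ is admissible for every real $x$.*

*Proof.* By Lemma 4.2 and Theorem 4.3, $\theta$ has this property. Let $[\Phi]<\theta$ be a limit point of $U$, and take $c_f$ from Lemma 4.4. Apply Theorem 3.3 to
$$f\mapsto\{\langle\eta,c_f(\eta)\rangle:\eta<\lambda(f)\},$$
where $\langle\cdot,\cdot\rangle$ is Gödel pairing, and obtain a real $\sigma$. By Łoś's theorem, it suffices to show that for almost every $f$, with $\gamma=\Phi(f)$, the structure $N=(L_\gamma[\sigma,\bar f],\in,\bar f\cap\gamma)$ is not admissible.

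Suppose that $N$ is admissible. The initial segments $s$ of $f$ with $\sup s<\gamma$ enumerate the isolated points of bounded initial parts of $\bar f\cap\gamma$. So they belong to $N$ and form a $\Sigma_1$ class there. If $s=f\restriction\beta$ is one of them, then $f(\beta)<\gamma$. Hence $L_{f(\beta)}[\sigma,s]\in N$, and this is a model of ZFC by Corollary 3.2(3).

It follows from Theorem 3.3 that $c_f(\eta)=\zeta$ if and only if $N$ contains such an $s$ with $\langle\eta,\zeta\rangle\le\sup s$, together with a transitive model $M$ of ZFC such that $\sigma,s\in M$ and $M\models\varphi(\sigma,s,\langle\eta,\zeta\rangle)$. Thus $c_f$ is $\Sigma_1$ over $N$. Since $c_f$ maps $\lambda(f)<\gamma$ cofinally into $\gamma$, this contradicts admissibility. ∎

We turn to the second description of $\theta$. For $\gamma<\beta$ in $U$, define the *shift* $\pi_{\gamma\beta}:\gamma^*+1\to\beta^*+1$ by
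$$\pi_{\gamma\beta}\big(t^{L[x]}(\vec\eta,\gamma)\big)=t^{L[x]}(\vec\eta,\beta)\quad(\vec\eta<\gamma),\qquad\pi_{\gamma\beta}(\gamma^*)=\beta^*.$$
By Fact 2.6, these maps are well defined and strictly increasing, and they commute. They satisfy $\pi_{\gamma\beta}(\kappa_x(\gamma))=\kappa_x(\beta)$. The following hierarchy is modeled on Bachmann's [1].

**Definition 4.6.** The *degree* $o(\beta)$ of $\beta\in U$ is defined by recursion. It is the least $\alpha\le\beta^*$ such that either $\alpha=\beta^*$ or
$$\{\gamma\in U\cap\beta:\pi_{\gamma\beta}(o(\gamma))\ge\alpha\}\text{ is bounded in }\beta.$$
We call $\beta$ *full* if $o(\beta)=\beta^*$.

**Example 4.7.** Below the least fixed point $\beta$ of $\alpha\mapsto u_\alpha$, the degree is the Cantor–Bendixson rank in $U$. For instance, $o(u_{\alpha+1})=0$ and $o(u_\omega)=1$. The fixed point itself has $o(\beta)=\beta$.

To use Łoś's theorem we need a version of the degree that involves only one real. For $\gamma<\beta$ in $I_x$, consider the elementary embedding of $L[x]$ that fixes $I_x\cap\gamma$ and maps $I_x\setminus\gamma$ increasingly onto $I_x\setminus\beta$. Let $\pi^x_{\gamma\beta}$ be its restriction to $\kappa_x(\gamma)+1$. These maps are computed absolutely from $x^\#$. They agree with $\pi_{\gamma\beta}$ when $\gamma,\beta\in U$, since the members of $I_x$ following $\gamma$ are given by terms of $L[x^\#]$ in $\gamma$. If $\beta$ is a limit point of $I_x$, then each $\alpha\le\kappa_x(\beta)$ is in the range of $\pi^x_{\gamma\beta}$ for all sufficiently large $\gamma\in I_x\cap\beta$.

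For $A\subseteq I_x$, define $o^A_x$ on $A$ as in Definition 4.6, with $A$, $\pi^x$ and $\kappa_x(\beta)$ in place of $U$, $\pi$ and $\beta^*$. Let $N^A_x(\gamma)$ be the least $\beta\in A$ above $\gamma$ with $o_x^A(\beta)=\kappa_x(\beta)$, or $0$ if there is none. Write $N_x=N^U_x$.

**Fact 4.8.**

1. $o^U_x(\beta)=\min\{o(\beta),\kappa_x(\beta)\}$. So $N_x(\gamma)$ is the least $\beta\in U$ above $\gamma$ with $o(\beta)\ge\kappa_x(\beta)$, when there is one.
2. Removing the points $\le\gamma$ from $A$ does not change $o^A_x$ above $\gamma$.
3. The functions $o^A_x$ and $N^A_x$ are uniformly definable from $x^\#$ and the predicate $A$ in the models of Lemma 4.2.

Parts (1) and (2) follow by induction on $\beta$. For (1), use that the shifts are increasing and preserve $\kappa_x$. Part (3) holds because the recursion is absolute.

**Lemma 4.9.** *$\theta$ is full, and every $N_x$ maps $\theta$ into $U\cap\theta$.*

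*Proof.* Fix $x$, and let $M=(L_\theta[x^\#,U],\in,U\cap\theta)$. For $\alpha\le\kappa_x(\theta)$, put
$$E_\alpha=\{\gamma\in U\cap\theta:\pi_{\gamma\theta}(o(\gamma))\ge\alpha\}.$$
It suffices to show that every $E_\alpha$ is unbounded in $\theta$. We use induction on $\alpha$.

Call $(\varepsilon,a)$ a *name* for $\alpha$ if $\varepsilon\in U\cap\theta$, $a\le\kappa_x(\varepsilon)$ and $\pi_{\varepsilon\theta}(a)=\alpha$. Every $\alpha\le\kappa_x(\theta)$ has a name. Names can be compared in $M$ by shifting them to a common point. Moreover, for $\gamma\in U\cap\theta$ above $\varepsilon$,
$$\gamma\in E_\alpha\iff o_x^U(\gamma)\ge\pi^x_{\varepsilon\gamma}(a).$$
This condition is definable over $M$, uniformly in the name.

Suppose that $E_{\alpha'}$ is unbounded for all $\alpha'<\alpha$, and fix a name $(\varepsilon_0,a_0)$ for $\alpha$. By Replacement in $M$, there are arbitrarily large limit points $\beta$ of $U$ in $(\varepsilon_0,\theta)$ with the following property: $E_{\alpha'}\cap\beta$ is unbounded in $\beta$ whenever $\alpha'<\alpha$ has a name $(\varepsilon,a)$ with $\varepsilon<\beta$.

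Fix such a $\beta$, and let $a'<\pi_{\varepsilon_0\beta}(a_0)$. Then $\alpha'=\pi_{\beta\theta}(a')$ is less than $\alpha$ and has a name with $\varepsilon<\beta$. Every $\gamma\in E_{\alpha'}\cap\beta$ satisfies $\pi_{\gamma\beta}(o(\gamma))\ge a'$, so $o(\beta)>a'$. Hence $o(\beta)\ge\pi_{\varepsilon_0\beta}(a_0)$, that is, $\beta\in E_\alpha$. ∎

By Fact 4.8(3) and Łoś's theorem, for every $\Psi:\mathcal X\to\Omega$,
$$\big[f\mapsto N_x^{\bar f}(\Psi(f))\big]=N_x([\Psi]).\tag{4.1}$$

**Theorem 4.10.** *$\theta$ is the least full uniform indiscernible. Moreover $\theta=u_\theta=\sup_xN_x(0)$, and $\operatorname{cf}(\theta)=\omega_2$.*

*Proof.* Let $\delta\le\theta$ be the least full uniform indiscernible. It is a limit point of $U$. Since $o(\delta)>\kappa_x(\delta)$, there are unboundedly many $\beta\in U\cap\delta$ with $o(\beta)\ge\kappa_x(\beta)$. Therefore
$$N_x(\gamma)<\delta\qquad\text{for all reals $x$ and all }\gamma<\delta.\tag{4.2}$$

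**Claim 1.** $\delta=\sup_xN_x(0)$.

*Proof of Claim 1.* Let $\delta'\le\delta$ be the supremum. The value $N_x(0)$ is nondecreasing with respect to $\preceq$. The point $\beta=N_x(0)$ is not full, so $o(\beta)<\kappa_y(\beta)$ for some $y\succeq x$, and then $N_y(0)>\beta$. Thus $\delta'$ is a limit point of $U$.

For each $x$, the points $\gamma=N_y(0)$ with $y\succeq x$ are cofinal in $\delta'$, and they satisfy $\pi_{\gamma\delta'}(o(\gamma))\ge\kappa_x(\delta')$. Hence $\delta'$ is full, and $\delta'=\delta$. ∎

Suppose toward a contradiction that $\delta=[\Phi]<\theta$. Take $c_f$ and $\lambda(f)$ from Lemma 4.4. Let $\beta(f)$ be least such that $\gamma(f)=\sup(f\restriction\beta(f))$ is at least $\lambda(f)$. Since $\Phi(f)$ is a limit point of $\bar f$, we have $\gamma(f)<\Phi(f)$ almost everywhere.

Tails of members of $[C]^\Omega_*$ belong to $[C]^\Omega_*$. So $[\Psi]\mapsto[f\mapsto\Psi(f/\beta(f))]$ is a well-defined, strictly increasing map on $\theta$. Such a map moves no ordinal down, and hence
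$$\Phi(f)\le\Phi(f/\beta(f))\quad\text{a.e.}\tag{4.3}$$

Let $Q(s,g)$ say that $c_{s^\frown g}$ maps an ordinal $\le\sup s$ cofinally into $\Phi(s^\frown g)$, and that $\Phi(s^\frown g)\le\Phi(g)$. Call $s\in\mathcal S$ *critical* if $Q(s,g)$ holds for almost every $g$. By (4.3), $Q(f\restriction\beta(f),f/\beta(f))$ holds almost everywhere. Apply Corollary 3.2(1), taking $A_s=\{g:\neg Q(s,g)\}$ for noncritical $s$ and $A_s=\mathcal X$ otherwise. It follows that $f\restriction\beta(f)$ is critical for almost every $f$.

**Claim 2.** If $s$ is critical, then $[g\mapsto\Phi(s^\frown g)]\le N_x(0)$ for some real $x$.

*Proof of Claim 2.* For $\eta<\sup s$, let $\Psi_\eta(g)=c_{s^\frown g}(\eta)$, with value $0$ where this is undefined. Then $\Psi_\eta(g)<\Phi(g)$ almost everywhere, so $[\Psi_\eta]<\delta$. There are only countably many $\eta$. By Claim 1 and countable choice for reals, one $x$ satisfies $[\Psi_\eta]<N_x(0)$ for all of them. By (4.1) and countable completeness, for almost every $g$ the range of $c_{s^\frown g}$ lies below $N^{\bar g}_x(0)$. This range is cofinal in $\Phi(s^\frown g)$. ∎

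For critical $s$, let $Z_s$ be the set of reals witnessing Claim 2. For other $s$, let $Z_s=\mathbb R$. Corollary 3.2(2) gives a club $C$ and a real $y$ that belongs to $Z_s$ for all $s\in[C]^{<\Omega}_*$. By Corollary 3.2(1) and Fact 4.8(2), almost every $f$ satisfies
$$\Phi(f)\le N_y^{\overline{f/\beta(f)}}(0)=N_y^{\bar f}(\gamma(f)).$$
By (4.1), $\delta\le N_y([f\mapsto\gamma(f)])$. This contradicts (4.2), so $\delta=\theta$.

By admissibility, $U\cap\theta$ has order type $\theta$, and so $u_\theta=\theta$. Finally, $N_x(0)$ is a nondecreasing function of $\kappa_x(\Omega)$. Its values are less than $\theta$ and cofinal in $\theta$, while the ordinals $\kappa_x(\Omega)$ are cofinal in $u_2=\omega_2$. Hence $\operatorname{cf}(\theta)=\omega_2$. ∎

## 5. Canonization theorems for $\omega_1$

No uniform indiscernible below $\theta$ is full. This allows us to describe each of them in terms of smaller ordinals.

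**Definition 5.1.** The *canonical functions* form the least class of functions $\mathcal X\to\Omega$ that contains the constants and is closed under two operations.

1. From $\Psi_1,\dots,\Psi_n$ and $h:\Omega^n\to\Omega$, form $f\mapsto h(\Psi_1(f),\dots,\Psi_n(f))$.
2. From $\Psi_1,\Psi_2$, a real $x$ and $h:\Omega^2\to\Omega$, form
$$f\mapsto\text{the least $\beta\in\bar f$ above $\Psi_1(f)$ with }o_x^{\bar f}(\beta)\ge h(\Psi_2(f),\beta).$$
The value is $0$ if $\bar f\not\subseteq I_x$ or if there is no such $\beta$.

A function obtained by operation (2) is a *canonical point*.

**Theorem 5.2.** *Every $\Phi:\mathcal X\to\Omega$ agrees almost everywhere with a canonical function. Moreover, there are $n<\omega$, canonical points $\Phi_1,\dots,\Phi_n$ and a club $C$ such that, for all $f,g\in[C]^\Omega_*$,*
$$\Phi(f)=\Phi(g)\iff\Phi_i(f)=\Phi_i(g)\text{ for all }1\le i\le n.$$

*Proof.* We show by induction that every $\delta<\theta$ is represented by a canonical function, and by a canonical point if $\delta\in U$. Łoś's theorem applies to terms, because $L_\Omega[x]\prec L_\theta[x]\prec L[x]$.

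If $\delta\notin U$, then $\delta$ is a term in smaller ordinals by Fact 2.6(3). So $\delta$ is represented by a constant or by operation (1).

Let $\delta\in U$. By Theorem 4.10, $o(\delta)<\delta^*$. Choose $x$, $t$ and $\eta<\delta$ with
$$o(\delta)=t^{L[x]}(\eta,\delta)<\kappa_x(\delta).$$
By Definition 4.6, there is $\gamma\in[\eta,\delta)$ such that $\pi_{\beta\delta}(o(\beta))<o(\delta)$ for all $\beta\in U\cap(\gamma,\delta)$. For these $\beta$ we have $o(\beta)<t^{L[x]}(\eta,\beta)$. By Fact 4.8(1), $\delta$ is therefore the least $\beta\in U$ above $\gamma$ with $o_x^U(\beta)\ge t^{L[x]}(\eta,\beta)$. Applying operation (2) to canonical representatives of $\gamma$ and $\eta$ gives a representative of $\delta$. This completes the induction.

Now write $[\Phi]=t^{L[x]}(v_1,\dots,v_n)$, with $v_1<\dots<v_n$ in $U\cap\theta$ and $n$ as small as possible. We claim that $t^{L[x]}$ is injective on increasing $n$-tuples from $I_x$.

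Suppose that it takes the same value on distinct tuples $\vec a$ and $\vec b$. By indiscernibility, we may assume that all entries are limit points of $I_x$. Let $i$ be the last place where the tuples differ, say $a_i<b_i$. Then $b_i$ does not occur in $\vec a$. Replacing $b_i$ by the next member of $I_x$ preserves the order pattern of the pair, and hence preserves $t^{L[x]}(\vec b)$.

By indiscernibility, $t^{L[x]}(\vec v)$ is then unchanged when $v_i$ is replaced by the first member of $I_x$ above $v_{i-1}$, where $v_0=0$. This expresses $[\Phi]$ as a term of $L[x^\#]$ in $n-1$ of the $v_j$, contrary to minimality. The claim follows.

Let the canonical point $\Phi_i$ represent $v_i$. For almost every $f$, the ordinals $\Phi_1(f)<\dots<\Phi_n(f)$ belong to $I_x$, and $\Phi(f)=t^{L[x]}(\Phi_1(f),\dots,\Phi_n(f))$. Injectivity gives the stated equivalence. ∎

**Corollary 5.3.** *$\theta$ has cardinality $\omega_\omega$. Thus $\omega_\omega<\theta<\omega_{\omega+1}$.*

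*Proof.* We have $\theta=u_\theta>u_\omega=\omega_\omega$. For $\xi=t^{L[x]}(u_1,\dots,u_n)<u_{n+1}$ and an increasing $n$-tuple $\vec v$ from $U$, put $\xi[\vec v]=t^{L[x]}(\vec v)$. By indiscernibility, this depends only on $n$, $\xi$ and $\vec v$.

The induction in Theorem 5.2 shows that each ordinal below $\theta$ arises from smaller ordinals by one of the operations
$$\vec v\mapsto\xi[\vec v],\qquad(\gamma,\vec v)\mapsto\text{the least $\beta\in U$ above $\gamma$ and $\vec v$ with }o(\beta)\ge\xi[\vec v,\beta].$$
These finitary operations are indexed by a well-ordered set of size $\omega_\omega$. So $\theta$ is a surjective image of a set of finite trees with labels in $\omega_\omega$. ∎

**Example 5.4** (Countable exponents). For $1\le\varepsilon<\Omega$, the measure $\mu_\varepsilon$ is the image of $\mu$ under $f\mapsto f\restriction\varepsilon$. By Theorem 4.3 and countable completeness, $f\mapsto\sup(f\restriction\delta)$ represents $u_\delta$ whenever $1\le\delta<\Omega$. By Fact 2.6(3), every ordinal below $u_{\varepsilon+1}$ is therefore represented by a function of $f\restriction\varepsilon$. Conversely, by Corollary 3.2(1), every function of $f\restriction\varepsilon$ into $\Omega$ is below $f(\varepsilon)$ almost everywhere. So the ultrapower of $\omega_1$ by $\mu_\varepsilon$ is exactly $u_{\varepsilon+1}$.

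**Remark 5.5.** The proof of Theorem 3.3 uses generic codes for countable initial segments of $f$. It does not apply to functions $\mathcal X\to\omega_2$, which can depend on all of $f$. We leave the value of the ultrapower of $\omega_2$ by $\mu$ open.
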